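\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of Laczkovich's theorem on tilings of regular polygons
with similar triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laczkovich proved that for $N\ge 25$, $N\ne 30,42$, the regular $N$-gon can be
cut into similar triangles whose angles are rational multiples of $\pi$ only
if the triangles have one of three explicit shapes. His proof involves a long
case analysis and a computer search. We give a short, self-contained proof for
the same values of $N$, every step of which can be checked by hand.
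\end{abstract}

\section{Introduction}

The radii through the vertices of a regular polygon cut it into congruent
isosceles triangles, and the altitudes from the center halve these into right
triangles. If the pieces only have to be similar, then infinitely many other
shapes can be used \cite{L98}. Laczkovich \cite{L21} discovered that almost
none of them have angles commensurable with $\pi$: once the polygon has enough
sides, there is at most one such shape besides the two obvious ones. The
purpose of this paper is to give a simpler proof of his theorem.

\subsection{Main results}

A triangle \emph{tiles} a polygon if the polygon is the union of finitely many
triangles similar to it, the \emph{tiles}, with disjoint interiors. A vertex of
one tile may lie inside a side of another. We write $R_N$ for the regular
$N$-gon and $\delta_N=(N-2)\pi/N$ for its angle.

\begin{theorem}[Laczkovich \cite{L21}]\label{main}
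Let $N\ge 25$ and $N\ne 30,42$. If a triangle tiles $R_N$ and its angles are
rational multiples of $\pi$, then these angles form, in some order, one of the
following triples:
\begin{enumerate}[{\rm (i)}]
\item $(\delta_N/2,\ \delta_N/2,\ 2\pi/N)$;
\item $(\delta_N/2,\ \pi/N,\ \pi/2)$;
\item $(\delta_N,\ \pi/N,\ \pi/N)$.
\end{enumerate}
\end{theorem}

We split the proof into three statements. Throughout, \emph{we fix $N\ge 25$
and a tiling of $R_N$ by triangles with angles $\alpha=a\pi$, $\beta=b\pi$,
$\gamma=c\pi$, where $a,b,c$ are rational numbers with least common
denominator $n$}. If the tiles are isosceles, we fix a labeling of the angles
in each tile. The vertices of $R_N$ are called \emph{corners}.

\begin{theorem}\label{corner}
Every angle of a tile at a corner equals $\delta_N$ or $\delta_N/2$.
\end{theorem}

\begin{theorem}\label{full}
If $\alpha=\delta_N$, then $\beta=\gamma=\pi/N$.
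\end{theorem}

\begin{theorem}\label{half}
Let $N\ne 30,42$ and $\beta\le\gamma$. If every corner is filled by two angles
$\alpha$, then $\gamma=\pi/2$ or $\gamma=\alpha$.
\end{theorem}

These imply Theorem \ref{main}. If one of the three angles is $\delta_N$, then
Theorem \ref{full} gives (iii). If two of them equal $\delta_N/2$, we have (i).
Otherwise Theorem \ref{corner} shows that exactly one of them, say $\alpha$,
equals $\delta_N/2$, and that every corner is filled by two angles $\alpha$.
Then Theorem \ref{half} gives (ii).

\subsection{Earlier work}

The proof in \cite{L21} first classifies the ways in which the corners can be
filled, and then treats the possibilities one at a time. The case covered by
Theorem \ref{half} is settled there by estimates for $N>500$ and by a computer
search through up to $308$ candidate triangles for each smaller $N$. The proof
also uses a sieve lemma, which is checked case by case up to $N=720$.

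Theorem \ref{main} is used in \cite{L21} to show that for $N>42$ at most three
shapes admit what are called irregular tilings of $R_N$. Tilings by right
triangles were studied by Vasenov \cite{V}. Their shapes were determined for
all $N\ne 4$ by Laczkovich and Vasenov \cite{LV}, using results of \cite{L21}.

We use the same two sources of information as Laczkovich, namely Galois
conjugation and the counting of angles, and we prove what we need of both. The
simplification comes mainly from two observations. First, a single inequality
between fractional parts (Lemma \ref{twice}) gives both Theorem \ref{corner}
and Theorem \ref{full}, with no classification of the corners. Second, a
primitive integer relation between the angles makes all of them integer
multiples of one fraction, modulo $\pi$. This reduces most of Theorem
\ref{half} to finding reduced fractions in five fixed intervals (Lemma
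\ref{intervals}), and removes the search. We do not try to recover the smaller
values of $N$ for which some intermediate results of \cite{L21} hold.

\subsection{Conjugation and counting}

We write $\{x\}$ for the fractional part of $x$. The next lemma is a weak form
of Condition (K) of \cite{L21}.

\begin{lemma}\label{conj}
Let $k$ be prime to $2nN$, with $\{k/N\}<1/2$. Then
\begin{equation}\label{sum}
\{ka\}+\{kb\}+\{kc\}=1.
\end{equation}
Moreover, if a tile has the angle $\theta\pi$ at a corner, then
$\{k\theta\}\le 1-2\{k/N\}$.
\end{lemma}

Conjugate tilings and the winding number argument behind this lemma are due to
Laczkovich \cite{L90,L21}. He relies on a theorem of \cite{L90} about the
field containing the coordinates of the vertices. We avoid that theorem by
extending the conjugation to the whole plane with a Hamel basis, a familiar
device in dissection problems (see, for example, \cite{KL}).

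We say that a vertex of the tiling has \emph{type} $(p,q,r)$ if the angles
$\alpha,\beta,\gamma$ occur there $p,q,r$ times, respectively. At a vertex
other than a corner, $pa+qb+rc$ is $1$ or $2$. Summed over all vertices, each
of $p,q,r$ gives the number of tiles. These facts are Condition (E) of
\cite{L21}.

\subsection{Further lemmas}

The two arithmetical lemmas below do not involve tilings, and are proved in
the last two sections. The \emph{denominator} of a rational number always
refers to its reduced form.

\begin{lemma}\label{twice}
Let $\xi\in(0,1/2)$ and $\theta\in(0,1)$ be rational, let $L$ be a common
multiple of their denominators, and let the denominator of $\xi$ be at least
$9$. If $\{k\theta\}\le 2\{k\xi\}$ for every $k$ prime to $L$, then
$\theta=\xi$ or $\theta=2\xi$.
\end{lemma}

Put
$$S=\{13,17,19,23\}\cup\{j\in\Z:\ j\ge 25,\ j\ne 30,42\}.$$
Every positive multiple of an element of $S$ belongs to $S$.

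\begin{lemma}\label{intervals}
If $n\in S$, then each of the open intervals
$$\left(\tfrac18,\tfrac15\right),\quad \left(\tfrac16,\tfrac14\right),\quad
\left(\tfrac14,\tfrac13\right),\quad \left(\tfrac25,\tfrac12\right)$$
contains a fraction with denominator $n$. If in addition $3\mid n$, then so
does $\left(\frac1{10},\frac16\right)$.
\end{lemma}

Finally, let $\eta=\delta_N/(2\pi)=1/2-1/N$, and let $m$ be the denominator of
$\eta$. Thus
\begin{equation}\label{m}
m=\begin{cases}
2N&\text{if $N$ is odd},\\
N&\text{if $4\mid N$},\\
N/2&\text{if $N\equiv 2\pmod 4$}.
\end{cases}
\end{equation}
We have $m\ge 13$, and if $N\ne 30,42$, then $m\in S$. For odd $k$,
\begin{equation}\label{eta}
\{k\eta\}=\tfrac12-\{k/N\}\quad\text{if }\{k/N\}\le\tfrac12,
\qquad \{k\eta\}>\tfrac12\quad\text{otherwise}.
\end{equation}

\section{Proof of Lemma \ref{conj}}

Place $R_N$ in $\C$ with its corners at the powers of $\omega=e^{2\pi i/N}$,
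and put $\zeta=e^{\pi i/(2nN)}$. Every side of $R_N$ is parallel to a power of
$\zeta$. If one side of a tile has this property, then all three do. Every tile
can be reached from the boundary through a chain of tiles in which neighbors
share a segment, so all sides of all tiles have this property.

Let $K=\Q(\zeta)$ and $F=K\cap\R$, and let $\sigma$ be the automorphism of $K$
with $\sigma(\zeta)=\zeta^k$. It commutes with complex conjugation, so
$\sigma(F)=F$. Choose a basis $\mathcal B$ of $\R$ over $F$ with
$1\in\mathcal B$. Since $K=F\oplus iF$, this is also a basis of $\C$ over $K$.
Define
$$\phi\Bigl(\sum_{e\in\mathcal B}z_e\,e\Bigr)
=\sum_{e\in\mathcal B}\sigma(z_e)\,e\qquad(z_e\in K).$$
Then $\phi$ is an additive bijection of $\C$ with $\phi(1)=1$, $\phi(\R)=\R$
and $\phi(\zeta z)=\zeta^k\phi(z)$. Hence $\phi(\omega^j)=\omega^{jk}$, and
$\phi$ maps each line $z+\zeta^j\R$ onto the line $\phi(z)+\zeta^{jk}\R$.

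Let $\Delta=ABC$ be a tile, listed counterclockwise, and let $\Delta'$ be the
triangle $\phi(A)\phi(B)\phi(C)$. The angles of $\Delta$ are the oriented
angles, taken modulo $\pi$, from the line $AB$ to $AC$, from $BC$ to $BA$, and
from $CA$ to $CB$. The map $\phi$ multiplies these by $k$. None of $ka,kb,kc$
is an integer, so $\Delta'$ is nondegenerate. If $\Delta'$ is counterclockwise,
then its angles are $\{ka\}\pi,\{kb\}\pi,\{kc\}\pi$, and the sum in \eqref{sum}
is $1$. If it is clockwise, then its angles are the supplements of these, and
the sum is $2$. Therefore all the triangles $\Delta'$ have the same orientation
$\varepsilon=\pm1$.

For $j$ modulo $N$, let $T_j$ be the triangle with vertices
$0,\omega^{jk},\omega^{(j+1)k}$. It is counterclockwise, because
$0<\{k/N\}<1/2$. Take a point $w$ lying on no side line of any $\Delta'$ or
$T_j$. We claim that
\begin{equation}\label{wind}
\varepsilon\cdot\#\{\Delta:\ w\in\Delta'\}=\#\{j:\ w\in T_j\}.
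\end{equation}
The left side is the sum of the winding numbers of the boundaries
$\partial\Delta'$ about $w$. Cut every side of every tile at the vertices
lying on it. As $\phi$ keeps these points collinear, the integral of
$dz/(z-w)$ over the corresponding side of $\Delta'$ is the sum of the
integrals over the oriented segments joining their successive images, in
whatever order the images lie on their line. Each piece inside $R_N$ occurs
twice, with opposite directions, and cancels. The other pieces add up to the
closed polygon $1,\omega^k,\omega^{2k},\dots,\omega^{Nk}$. This polygon is also
the sum of the boundaries $\partial T_j$, which proves \eqref{wind}.

It follows from \eqref{wind} that $\varepsilon=1$, which gives \eqref{sum},
and that every $\Delta'$ lies in $\bigcup_jT_j$. The point $\omega^{jk}$ is on
the unit circle, so it belongs to $T_{j-1}$ and $T_j$ only. Each of these two
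triangles has the angle $(1/2-\{k/N\})\pi$ there. If $\Delta$ has the angle
$\theta\pi$ at $\omega^j$, then $\Delta'$ has the angle $\{k\theta\}\pi$ at
$\omega^{jk}$. Hence $\{k\theta\}\le 1-2\{k/N\}$. \qed

\section{Proof of Theorems \ref{corner} and \ref{full}}

Let $k$ be prime to $2nN$, and let $\theta\pi$ be an angle of a tile at a
corner. Then $\{k\theta\}\le 2\{k\eta\}$. Indeed, by \eqref{eta} this is the
inequality of Lemma \ref{conj} when $\{k/N\}<1/2$, and it is trivial when
$\{k/N\}>1/2$. Lemma \ref{twice} with $\xi=\eta$ gives $\theta=\eta$ or
$\theta=2\eta$. This is Theorem \ref{corner}.

Now let $a=1-2/N$. If $\{k/N\}<1/2$, then $\{ka\}=1-2\{k/N\}$, so \eqref{sum}
gives $\{kb\}\le 2\{k/N\}$. This inequality is again trivial when
$\{k/N\}>1/2$. Lemma \ref{twice} with $\xi=1/N$ gives $b=1/N$ or $b=2/N$. Since
$b+c=2/N$, we get $b=c=1/N$. This is Theorem \ref{full}. \qed

\section{Proof of Theorem \ref{half}}

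Put $x=1/N\le 1/25$. We have $a=\eta=1/2-x$ and $b+c=1/2+x$, so
\begin{equation}\label{range}
\tfrac14+\tfrac x2\le c<\tfrac12+x.
\end{equation}
Since $m\mid n$, both $m$ and $n$ belong to $S$. Since $N\mid 2m$, an odd
integer prime to $n$ is prime to $2nN$. Thus \eqref{sum} and \eqref{eta} give
\begin{equation}\label{K1}
\{kc\}<\tfrac12+\{k/N\}\qquad\text{for every odd $k$ prime to $n$}.
\end{equation}
(This is trivial if $\{k/N\}>1/2$.) Replacing an even $k$ by $k+n$, we also get
\begin{equation}\label{K2}
\{ka\}+\{kc\}<1\qquad\text{for every $k$ prime to $n$ with $\{ka\}<\tfrac12$}.
\end{equation}
If $c<1/3$, then $\{3c\}>3/4>1/2+3x$. Hence, by \eqref{K1},
\begin{equation}\label{three}
c<\tfrac13\quad\text{implies}\quad 3\mid n.
\end{equation}

As in \cite{L21}, we start by finding a vertex with $r>q$. The corners have
type $(2,0,0)$, and the sum of $q-p$ over all vertices is zero. So there is a
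vertex $W$ with $q>p$. If $q=r$ held at $W$, then
$(q-p)(1/2+x)=(pa+qb+rc)-p$ would be $1$ or $2$, which is impossible for
$0<x<1/6$. Thus $r-q$ does not vanish at every vertex. Its sum is zero, so some
vertex has $r>q$.

Take the equation $pa+qb+rc\in\{1,2\}$ at this vertex. Subtract $\min(p,q)$
times the equation $a+b+c=1$, and double the result if its right side is $1$.
We obtain nonnegative integers, again denoted by $p,q,r$, with
$$pa+qb+rc=2,\qquad pq=0,\qquad r>q.$$
Put $u=p-q$ and $s=r-q\ge 1$. Eliminating $b$ gives $ua+sc=2-q$, that is,
$$sc=2-\tfrac12|u|+ux.$$
If $|u|\ge 4$, the right side is at most $4x<1/4$, contrary to \eqref{range}.
For $|u|\le 3$, the bounds \eqref{range} leave the following values of $s$:
$$
\begin{array}{c|c|c|c|c|c|c|c}
u&-3&-2&-1&0&1&2&3\\ \hline
s&1&2,3&3,4,5&4,5,6,7&3,4,5&3,4&2
\end{array}
$$
The pair $(u,s)=(0,4)$ gives $c=1/2$, and $(-2,2)$ gives $c=a$. These are the
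two conclusions of the theorem. We now rule out all the other pairs.

\medskip\noindent
\textbf{Case I: $u\ne 0$.} If $(u,s)=(2,4)$, then $a+2c=1$, and we use the pair
$(1,2)$ instead. Now $\gcd(u,s)=1$ and $ua+sc\in\Z$ in every instance. Choose
integers $\lambda,\mu$ with $\lambda s-\mu u=1$, and put $z=\lambda a+\mu c$.
Then
$$a\equiv sz,\qquad c\equiv -uz\pmod 1,$$
so $z$ has denominator $n$. If $y$ is any fraction with denominator $n$, then
$y\equiv kz\pmod 1$ for some $k$ prime to $n$. Using $k$ and $-k$, we see that
both $(sy,-uy)$ and $(-sy,uy)$ occur, modulo $1$, as pairs $(ka,kc)$ with $k$
prime to $n$. We choose $y$ and the sign as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
(u,s)&y&\{ka\}&\{kc\}&\{ka\}+\{kc\}\\ \hline
0<u<s\le 5&y=\frac1n&sy&1-uy&1+(s-u)y\\
(3,2)&\frac14<y<\frac13&1-2y&3y&1+y\\
(-3,1)&\frac14<y<\frac13&y&3y&4y\\
(-2,3)&\frac25<y<\frac12&3y-1&2y&5y-1\\
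(-1,s)&\frac1{2s}<y<\frac1{s+1}&1-sy&1-y&2-(s+1)y
\end{array}
$$
Lemma \ref{intervals} supplies $y$ in the last four rows. For the pair $(-1,5)$
it requires $3\mid n$, which follows from \eqref{three} because
$c=3/10-x/5<1/3$. In every row we have $\{ka\}<1/2$ (in the first, because
$n\ge 13$) and $\{ka\}+\{kc\}>1$. This contradicts \eqref{K2}.

\medskip\noindent
\textbf{Case II: $u=0$.} Here $c$ is $1/3$, $2/7$ or $2/5$. Let $\ell$ be its
denominator, so that $n=\operatorname{lcm}(m,\ell)$. Let $(p,q,r)$ now denote
the type of the vertex $W$, and put $d=q-p>0$. The equation at $W$ shows that
$(r-q)c-da$ is an integer, and that $db\le 2$. Hence
$$m\mid \ell d,\qquad d<\frac{2}{1/2-c}.$$
Recall that $m\in S$, and that $m$ determines $N$ by \eqref{m}.

If $c=1/3$, then $d\le 11$. So $3\mid m$ and $m\le 33$, which leaves $m=27$ or
$33$. Thus $N=54$ or $66$, and $k=5$ violates \eqref{K1}.

If $c=2/7$, then $d\le 9$. So $7\mid m$ and $m\le 63$, while $3\mid m$ by
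\eqref{three}. This leaves $m=63$ and $N=126$, and $k=17$ violates \eqref{K1}.

If $c=2/5$, then $d\le 19$. If $7\nmid m$, take $k=7$. Otherwise $d=7$ or $14$,
so $m=35$ or $70$, and $N=70$ or $35$; take $k=17$ or $37$, respectively. Each
time $\{kc\}=4/5$ and $\{k/N\}<3/10$, which violates \eqref{K1}. \qed

\begin{remark}
The excluded values $N=30$ and $42$ correspond to $m=15$ and $21$, which are
not in $S$. They cannot be reached by this method. As observed in \cite{L21},
the triples $(a,b,c)=(7/15,1/5,1/3)$ and $(10/21,5/21,2/7)$, respectively,
satisfy both the conjugation condition and the counting condition.
\end{remark}

\section{Proof of Lemma \ref{twice}}

The shifts of $k$ used here are adapted from the number-theoretic lemmas of
\cite{L21}, and the final multiplier from the treatment there of the case
$\alpha=\delta_N$.

By the Chinese remainder theorem, an invertible residue class modulo a divisor
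of $L$ contains an integer prime to $L$. So we may assume that $L$ is the least
common denominator of $\xi$ and $\theta$. It is enough to prove that $\theta$
is congruent to $\xi$ or $2\xi$ modulo $1$. Neither this statement nor the
assumed inequalities change if we multiply $\xi$ and $\theta$ by an integer
prime to $L$ and take fractional parts. So we may also assume that $\xi=1/h$,
where $h\ge 9$. Taking $k=1$ gives $0<\theta\le 2/h$. If $L=h$, we are done.

Otherwise let $\ell$ be a prime factor of $L/h$, and consider the integers
$$k_j=1+jL/\ell\qquad(0\le j<\ell).$$
They satisfy $\{k_j\xi\}=1/h$. At most one of them fails to be prime to $L$,
and none fails if $\ell^2\mid L$. By the minimality of $L$, the integer
$L\theta$ is not divisible by $\ell$. Hence the numbers $\{k_j\theta\}$ are
$\ell$ equally spaced points modulo $1$, and the largest two are at least
$1-1/\ell$ and $1-2/\ell$. If $\ell\ge 3$, or if $\ell=2$ and $4\mid L$, we
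therefore find a $k_j$ prime to $L$ with $\{k_j\theta\}\ge 1/3>2/h$. This
contradicts the assumption.

The only possibility left is $L=2h$ with $h$ odd. Then
$h\theta\equiv 1/2\pmod 1$, and $k=h+2$ is prime to $L$. Since
$2\theta\le 4/h<1/2$, we obtain
$$\{k\theta\}=\tfrac12+2\theta>\tfrac4h=2\{k\xi\},$$
again a contradiction. \qed

\section{Proof of Lemma \ref{intervals}}

For $n=36,48,54,60$ the following fractions serve all five intervals:
$$\frac{5,\,7,\,11,\,17}{36},\qquad \frac{7,\,11,\,13,\,23}{48},\qquad
\frac{7,\,11,\,17,\,23}{54},\qquad \frac{7,\,11,\,17,\,29}{60}.$$
So we may assume that $n>60$ whenever $6\mid n$. Put $g=\gcd(n,6)$. We use the
following observation: if $k$ is prime to $g$, and some integer combination of
$k$ and $n$ is nonzero and has no prime factor greater than $3$, then $k$ is
prime to $n$.

For the first interval, let $k\ne n/6$ be an integer prime to $g$ that is as
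close to $n/6$ as possible. Then $|6k-n|$ equals $1$ if $g=1$, equals $2$ or
$4$ if $g=2$, equals $3$ if $g=3$, and equals $6$ or $12$ if $g=6$. Thus $k$ is
prime to $n$ and $|6k-n|<n/5$. Hence $|k/n-1/6|<1/30$, and
$k/n\in(1/8,1/5)$.

The next three intervals have length at least $1/12$. This settles the primes
$n=13,17,19,23$, so let $n\ge 25$. Let $I$ be one of these three intervals, or
the interval $(1/10,1/6)$ if $3\mid n$. Choose an endpoint $e$ of $I$ that is a
multiple of $1/4$ if $3\nmid n$, and a multiple of $1/6$ if $3\mid n$. Move
from $en$ in the direction of the interval $nI$, and let $k\ne en$ be the first
integer prime to $g$ that is met. The distance $D=|k-en|$ satisfies
$$D\in\begin{cases}
\{\frac14,\frac12,\frac34,1\}&\text{if $g=1$},\\[2pt]
\{\frac12,1,\frac32,2\}&\text{if $g=2$ or $3$},\\[2pt]
\{1,2,3,4\}&\text{if $g=6$}.
\end{cases}$$
Since $12k-12en=\pm12D$, the integer $k$ is prime to $n$. It remains to check
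that $D/n$ is less than the length of $I$. If $g=6$, then $D\le 4<n/15$, which
suffices for every $I$. If $g\ne 6$, then $D\le 2<n/12$, which suffices unless
$I=(1/10,1/6)$. In that case $g=3$ and $en=n/6$ is half an odd integer, so
$D\le 3/2<n/15$. \qed

\end{document}
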